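\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[linktocpage=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}
\newtheorem{mydef}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}

\title{Weak approximation for Campana points in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove weak approximation for Campana points on $\PP^n$ with $n+2$ general hyperplanes of multiplicity at most $m$, over any number field, when $n\geq(17+o(1))m$. The log Fano bound is $n\geq m-1$, and the unconditional theorem of Nakahara and Streeter needs $n$ of order $m^2$. We also obtain a linear bound for any fixed number of further hyperplanes. For $n+2$ hyperplanes and $m=3$ we treat the whole log Fano range, including the case left out of their conditional theorem.
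\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Campana points on projective space with a boundary of hyperplanes correspond to coprime $m$-full solutions of linear equations. The first interesting example is $x_1+\dots+x_{n+2}=0$, which is expected to have many such solutions as soon as $n+2>m$. Nakahara and Streeter \cite{NS} proposed to measure their abundance by \emph{Campana weak approximation} (CWA), the density of the global Campana points in the product of the local ones. They showed that CWA prevents a non-empty set of Campana points from being thin, and they deduced it for this equation from weak approximation on diagonal hypersurfaces of degree $m$. The latter property is conjectural unless the number of variables is large.

In this paper we prove CWA without appealing to weak approximation on those hypersurfaces. We instead construct polynomial identities which pass close to a prescribed point at finitely many prescribed places.

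\subsection{Results}
Let $r\geq1$ and $s=n+1+r$. Let $D_1,\dots,D_s\subset\PP^n_K$ be hyperplanes in general linear position, and put
\[
D=\sum_{i=1}^s\Bigl(1-\frac1{m_i}\Bigr)D_i,\qquad 2\leq m_i\leq m.
\]
Here $r$ is the number of linear relations among the hyperplanes, which differs from the notation of \cite{NS}. If all $m_i$ equal $m$, then $(\PP^n,D)$ is log Fano exactly when $n\geq r(m-1)$. The following is a strong form of \cite[Question~1.2]{NS}.

\begin{question}\label{q}
Does CWA hold whenever $(\PP^n,D)$ is log Fano?
\end{question}

The answer is yes for at most $n+1$ hyperplanes \cite[Thm.~1.3(i)]{NS}; see \cite{MOE} for toric generalisations. For $r=1$ and equal multiplicities, \cite[Thm.~1.3(ii)]{NS} gives CWA under Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction, except when $(m,n)=(3,2)$, where a place is omitted. Unconditionally, \cite[Cor.~1.4]{NS} covers $m=2$ and
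\[
n\geq\min\{m(m+1)-1,\,2^m-1\},
\]
with a slight gain over $\Q$ coming from \cite{BY}. Wei \cite{WEI} recently settled the case $n=1$ and the case $r=m=2$. Our first result reaches the log Fano range up to a constant factor.

\begin{theorem}\label{thm:linear}
For each $r\geq1$ there is a constant $C_r$ with the following property. If $K$ is a number field and
\[
n\geq(r^3+14r^2+2r)\,m+C_r[K:\Q]\,m^{6/7},
\]
then every model of $(\PP^n,D)$ satisfies CWA. In particular, for $n+2$ hyperplanes over a given number field, $n\geq(17+o(1))m$ suffices.
\end{theorem}

The second result holds over a wider class of fields. Its first part removes both the conjecture and the exceptional case from \cite[Thm.~1.3(ii)]{NS} when $m=3$.

\begin{theorem}\label{thm:fields}
Let $K$ be a number field, or the function field of a curve over an arbitrary field of characteristic zero. Every model of $(\PP^n,D)$ satisfies CWA in each of the following cases.
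\begin{enumerate}[label=(\roman*)]
\item $r=1$, $m=3$ and $n\geq2$.
\item $n\geq C'_r\,m\log\log(8m)$, where $C'_r$ depends only on $r$.
\end{enumerate}
\end{theorem}

Applying \cite[Thm.~1.1]{NS}, we obtain the Campana Hilbert property.

\begin{corollary}
Let $K$ be a number field. Under the hypotheses of either theorem, a model with an adelic Campana point has a non-thin set of Campana points.
\end{corollary}

\begin{note}
For a long time the circle method required about $m\log m$ variables in Waring's problem; see \cite{BW}. Chow and Dietmann \cite{CD} have just obtained a linear bound, and Davidson \cite{D1,D2} has given refinements and versions over number fields. These methods may well be adaptable to weak approximation on diagonal varieties, which could give a better constant in Theorem~\ref{thm:linear}. Our proofs are independent of them. Theorem~\ref{thm:fields}(i) goes below the square-root barrier of $2m$ variables, and part (ii) applies to fields such as $\R(t)$, $\Q_p(t)$ and $\Q(t)$.

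We do not answer Question~\ref{q} in full. Already for $r=1$ and $m\geq4$, our results do not cover the values of $n$ between $m-1$ and the stated bounds.
\end{note}

Section~\ref{sec:curves} shows how to obtain Campana points from a rational curve whose coordinates are $m$-full polynomials, apart from simple zeros at two points. Such curves of degree $O_r(m)$ can be approximated by curves over $K$ using linear algebra. The difficulty is to find one, of a type independent of $v$, through every general $K_v$-point. In Sections~\ref{sec:poly} and~\ref{sec:local} we first solve about $m^{1/7}$ of the equations for such a curve and then increase this number to $2m-1$ by a degeneration. Section~\ref{sec:proof} completes the construction, and Section~\ref{sec:three} treats $m=3$.

Our degenerations are explicit analogues of the smoothing of combs, used over local fields by Koll\'ar \cite{KOL} and for Campana curves by Chen, Lehmann and Tanimoto \cite{CLT}. The plan of choosing a rational point first and then correcting it at its bad places is taken from \cite{NS} and \cite{WEI}.

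\subsection{Conventions}
\subsubsection*{Number theory}
The field $K$ is always as in Theorem~\ref{thm:fields}. The places of a function field are the closed points of its smooth projective curve. Finite sets of places called $S$ or $T$ are non-empty and contain the archimedean places. Models over $\calO_S$, Campana points and CWA are as in \cite[\S2.1]{NS}; the definitions apply unchanged to function fields (cf.\ \cite{MOE}).

\subsubsection*{Geometry}
Vectors in an $r$-dimensional space are \emph{in general position} if any $r$ of them are independent. Linear forms defining the $D_i$ identify $\PP^n$ with
\[
X=\Bigl\{x\in\PP^{s-1}:\sum_{i=1}^s x_ib_i=0\Bigr\},
\]
where $b_1,\dots,b_s\in K^r$ are in general position and $D_i=\{x_i=0\}$. For a vector-valued polynomial $f(u)$, we write $[f]_a^b$ for the list of its coefficients of $u^a,\dots,u^b$.

\section{From curves to Campana points}\label{sec:curves}
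\subsection{Full points}
Let $v$ be non-archimedean. We call $x\in X(K_v)$ \emph{full} if
\[
v(x_i)-\min_jv(x_j)\in\{0\}\cup[m,\infty]\quad\text{for all }i.
\]
This is an open condition.

\begin{lemma}\label{lem:models}
Suppose that for all sufficiently large $T$, and all non-empty open sets $U_v\subset X(K_v)$ with $v\in T$, some point of $X(K)$ lies in every $U_v$ and is full outside $T$. Then every model of $(X,D)$ satisfies CWA.
\end{lemma}
\begin{proof}
Fix an $\calO_S$-model, an adelic Campana point and a basic neighbourhood of it. Let $T$ contain $S$ and the places at which the neighbourhood imposes a condition. By spreading out, we may enlarge $T$ so that outside $T$ the intersection multiplicity with $D_i$ is $v(x_i)-\min_jv(x_j)$. Full points are then Campana points outside $T$. The sets of local Campana points are open, since the conditions depend only on a section modulo the $m$th power of the maximal ideal. We may therefore choose each $U_v$ to consist of local Campana points satisfying the required approximation.
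\end{proof}

The next lemma is essentially the case $n=1$ of \cite[Thm.~1.3(i)]{NS}.

\begin{lemma}\label{lem:line}
The elements $t\in K^\times$ such that $v(t)=0$ or $|v(t)|\geq m$ for each $v\notin T$ are dense in $\prod_{v\in T}K_v$.
\end{lemma}
\begin{proof}
Let $t_v\in K_v^\times$ for $v\in T$. Choose $\alpha\in K^\times$ close to each $t_v^{-1}$. Then choose $\beta\in K^\times$ close to each $t_v$, and a unit at each place outside $T$ where $\alpha$ is not. Take $t=\alpha^m\beta^{m+1}$.
\end{proof}

\subsection{Curves with two exceptional points}
Fix a partition $\{1,\dots,s\}=B\sqcup E\sqcup G$ into non-empty sets with $|E|\geq r+1$. There is a non-zero $\xi\in K^s$, supported on $E$, with $\sum\xi_ib_i=0$. A binary form is \emph{full} if it is a product of powers of forms over $K$, all exponents being at least $m$.

\begin{proposition}\label{prop:curve}
Let $c_i\in K^\times$, and let $\Phi_i(t_0,t_1)$ be full forms with $\Phi_i(1,1)=1$ and $\Phi_i(1,0)\neq0$. Assume that the $\Phi_i$ with $i\in E$ are all equal. Suppose that the forms
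\[
x_i=c_it_0\Phi_i\ (i\in B),\qquad x_i=c_it_1\Phi_i\ (i\in E),\qquad x_i=c_i\Phi_i\ (i\in G)
\]
have the same degree and no common zero, and that $\sum x_ib_i=0$. If the non-zero $\xi_i$ are units outside $T$, then $c\in X(K)$ can be approximated arbitrarily well at $T$ by points of $X(K)$ which are full outside $T$.
\end{proposition}
\begin{proof}
Choose a finite set $\Sigma$ of places outside $T$ such that the following hold outside $T\cup\Sigma$: the $c_i$ and $\Phi_i(1,0)$ are units, the forms whose powers make up the $\Phi_i$ are integral, and the reductions of the $x_i$ have no common zero.

Let $x(y,t)$ be obtained by replacing each $c_i$ with $c_i+y\xi_i$ and evaluating at $(1,t)$. It still satisfies the equations of $X$, since the indices in $E$ share one form. Moreover $x(y,1)=c+y\xi$. Choose $y\in K$ small at $T$ and large at $\Sigma$. Then $c+y\xi$ is close to $c$ at $T$ and has no zero coordinate. At $\Sigma$ it is projectively close to $\xi$, hence full.

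Let $\Sigma'$ be the finite set of places outside $T\cup\Sigma$ where some $c_i+y\xi_i$ is not a unit. At these places $x(y,0)$ is full, because its coordinates are zero on $E$ and units elsewhere. Apply Lemma~\ref{lem:line} to $T\cup\Sigma\cup\Sigma'$ to find $t$ close to $1$ at $T\cup\Sigma$ and close to $0$ at $\Sigma'$. Then $x(y,t)$ is close to $c$ at $T$ and full at $\Sigma\cup\Sigma'$. At any other place, rescale $(1,t)$ to a primitive pair. Every coordinate then has valuation in the monoid $\{0\}\cup[m,\infty]$, and some coordinate is a unit.
\end{proof}

\section{Polynomial identities}\label{sec:poly}
\subsection{Shapes and blocks}
Let $F$ be a completion of $K$. A zero of an analytic map between finite-dimensional $F$-vector spaces is \emph{regular} if the differential there is surjective. By the implicit function theorem, if $\Psi(\varepsilon,\theta)$ is analytic and $\theta_0$ is a regular zero of $\Psi(0,\cdot)$, then for small $\varepsilon$ the map $\Psi(\varepsilon,\cdot)$ has a regular zero which tends to $\theta_0$ as $\varepsilon\to0$.

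A \emph{family} is a tuple of polynomials in $u$ with constant term $1$, whose coefficients are polynomial functions of a vector of parameters. A zero which is regular for a subfamily is regular for the whole family.

\begin{mydef}
A \emph{shape} is a finite list of pairs of integers $(e_l,d_l)$ with $e_l\geq m$ and $d_l\geq1$. Its \emph{degree} is $\sum e_ld_l$. The polynomials of this shape are the products $\prod p_l^{e_l}$ with $p_l\in F[u]$, $p_l(0)=1$ and $\deg p_l\leq d_l$. They form a family whose parameters are the coefficients of the $p_l$.
\end{mydef}

\begin{mydef}
A \emph{$k$-block} of size $\sigma\geq r$ and degree $\delta$ is a list of shapes $\tau_0,\dots,\tau_\sigma$ of degree $\delta$ with the following property. For every completion $F$ of $K$ and all $w_1,\dots,w_\sigma\in F^r$ in general position, the map
\[
\Bigl[\sum_{i=1}^\sigma w_i(g_i-g_0)\Bigr]_1^k,\qquad g_i\text{ of shape }\tau_i,
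\]
has a regular zero. For a \emph{signed $k$-block} we require this only after changing the signs of some of the $w_i$. The signs may depend on $F$ and on the $w_i$.
\end{mydef}

\subsection{Gluing}
\begin{lemma}\label{lem:glue}
Let $d\geq1$ and $1\leq k\leq L$. Let $I$ be a finite set, let $G\subset I$, and let $w_i\in F^r$ for $i\in I$. Let $(f_i)_{i\in I}$ be a family with parameter $\theta$, with $\deg f_i\leq d$ for all $i$ and $\deg f_i\leq d-1$ for $i\in G$. Let $\lambda_i(\theta)$ be the coefficient of $u^d$ in $f_i$ if $i\notin G$, and that of $u^{d-1}$ if $i\in G$. Let $(g_i)_{i\notin G}$ and $(h_i)_{i\in G}$ be families with parameters $\theta'$ and $\theta''$. Suppose that $\theta_0,\theta_0',\theta_0''$ are regular zeros of
\[
\Bigl[\sum_{i\in I}w_if_i\Bigr]_1^d,\qquad
\Bigl[\sum_{i\notin G}\lambda_i(\theta_0)w_ig_i\Bigr]_1^k,\qquad
\Bigl[\sum_{i\in G}\lambda_i(\theta_0)w_ih_i\Bigr]_{k+2}^{L+1}
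\]
respectively. Put
\[
\tilde f_i=f_i(u)g_i(\varepsilon^{2k+3}u)\quad(i\notin G),\qquad
\tilde f_i=f_i(u)h_i(\varepsilon^{2k+1}u)\quad(i\in G).
\]
Then for small $\varepsilon\neq0$ the map $[\sum w_i\tilde f_i]_1^{d+L}$ has a regular zero, which tends to $(\theta_0,\theta_0',\theta_0'')$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
At $\varepsilon=0$ the coefficients of $u,\dots,u^d$ are those of $\sum w_if_i$. Write $g_{i,l}$ and $h_{i,l}$ for the coefficients of $u^l$ in $g_i$ and $h_i$. For $l\geq1$, the coefficient of $u^{d+l}$ in $\sum w_i\tilde f_i$ is
\[
\varepsilon^{(2k+3)l}\Bigl(\sum_{i\notin G}\lambda_iw_ig_{i,l}+O(\varepsilon)\Bigr)
+\varepsilon^{(2k+1)(l+1)}\Bigl(\sum_{i\in G}\lambda_iw_ih_{i,l+1}+O(\varepsilon)\Bigr).
\]
The second exponent minus the first is $2k+1-2l$, which is positive for $l\leq k$ and negative for $l>k$. Divide by the power of $\varepsilon$ with the smaller exponent. The resulting map is polynomial in $\varepsilon$ and the parameters. At $\varepsilon=0$ it vanishes at $(\theta_0,\theta_0',\theta_0'')$, and its differential there is block triangular, with the three given surjections on the diagonal. The implicit function theorem applies.
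\end{proof}

\subsection{Increasing the order of a block}
\begin{proposition}\label{prop:amplify}
Let $N\geq1$, $\beta\geq2$ and $k,L\geq1$ be integers with
\[
N(\beta-1)\leq k+1,\qquad k\leq L\leq k+\beta^N.
\]
If there is a signed $k$-block of size $\sigma$ and degree $\delta$, then there is an $(L+1)$-block of size $\sigma+r(L+1-k)$ and degree
\[
\delta'=\max\{\delta+1,L+m\}+(N+r+4)m.
\]
\end{proposition}
\begin{proof}
Divide the indices into a set $B$ of size $\sigma$ and sets $C,J_{k+1},\dots,J_L$ of size $r$. Given $w_i\in F^r$ in general position, add an index $0$ with $w_0=-\sum_{i\neq0}w_i$. Put $G=\{0\}\cup J_{k+1}\cup\dots\cup J_L$. We construct the three families of Lemma~\ref{lem:glue} with $d=1$.

Let $\epsilon_i=\pm1$, $i\in B$, be signs for which the given block applies to $(\epsilon_iw_i)_{i\in B}$. Put
\[
f_i=1+\epsilon_iu\ (i\in B),\qquad f_i=1+\theta_iu\ (i\in C),\qquad f_i=1\ (i\in G).
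\]
As $(w_i)_{i\in C}$ is a basis, $[\sum w_if_i]_1^1$ has a regular zero. At this zero $\sum_{i\notin G}\lambda_iw_i=0$, and $\lambda_i=1$ for $i\in G$. Take the $g_i$ of the given block for $i\in B$, and $g_i=g_0$ for $i\in C$. Then
\[
\sum_{i\notin G}\lambda_iw_ig_i=\sum_{i\in B}\epsilon_iw_i(g_i-g_0),
\]
so the second hypothesis holds.

For $k<j\leq L$, write $L-j=\sum_{l=0}^{N-1}e_{jl}\beta^l$ in base $\beta$. The sum of the digits is at most $k+1\leq j$. For $\rho\in F^\times$ we may thus define
\[
P_j(u)=(1+u)^{j-\sum_le_{jl}}\prod_{l=0}^{N-1}\bigl(1+\rho^{-\beta^l}u\bigr)^{e_{jl}}.
\]
Put $h_0=1$ and $h_i=P_j(u)(1+\rho a_iu)^m$ for $i\in J_j$, with parameters $a_i$. Then
\[
\rho^Lh_i(z/\rho)=(z+\rho)^{j-\sum_le_{jl}}\prod_l\bigl(z+\rho^{\beta^l+1}\bigr)^{e_{jl}}\,(1+a_iz)^m,
\]
which becomes $z^j(1+a_iz)^m$ at $\rho=0$. In $\sum_j\sum_{i\in J_j}w_iz^j(1+a_iz)^m$, the coefficient of $z^{j+1}$ is $m\sum_{i\in J_j}a_iw_i$ plus a polynomial in the parameters of the earlier sets $J_{j'}$. These coefficients can be made to vanish successively, and the Jacobian is triangular and invertible. Hence, for a small $\rho\neq0$ which we now fix, $[\sum_{i\in G}w_ih_i]_{k+2}^{L+1}$ has a regular zero.

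Lemma~\ref{lem:glue} gives a regular zero of $[\sum w_i\tilde f_i]_1^{L+1}$. Put $\eta=\varepsilon^{2k+1}$ and
\[
W=\Bigl((1+u)(1-u)(1+\eta u)\prod_{i\in C}(1+\theta_iu)\prod_{l=0}^{N-1}\bigl(1+\rho^{-\beta^l}\eta u\bigr)\Bigr)^m.
\]
The constant term of $\sum w_i\tilde f_i$ is identically zero, and $W$ is invertible modulo $u^{L+2}$. The same point is therefore a regular zero of
\[
\Bigl[W\sum_iw_i\tilde f_i\Bigr]_1^{L+1}=\Bigl[\sum_{i\neq0}w_i(W\tilde f_i-W\tilde f_0)\Bigr]_1^{L+1}.
\]
Each of the $N+r+3$ linear factors of $W$ occurs in $W\tilde f_i$ with exponent at least $m$, as does every remaining factor. So $W\tilde f_i$ has a shape of degree at most $\delta'-m$. We raise this degree to $\delta'$ by inserting a power of $1+0u$. The shapes obtained do not depend on $F$ or on the $w_i$. Indeed, changing $\epsilon_i$ only exchanges the exponents $m$ and $m+1$ of the factors $1+u$ and $1-u$.
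\end{proof}

\subsection{Coefficients of high degree}
Write $V_d$ for the space of polynomials of degree at most $d$ with coefficients in $F^r$.

\begin{lemma}\label{lem:top}
Let $\delta\geq3m$ and $|G|=r(\delta+3)$. There are shapes of degree $\delta+1$, indexed by $G$, with the following property. For every $F$ and all $(w_i)_{i\in G}$ in general position, the map $[\sum w_ih_i]_{2m+1}^{\delta+1}$, with $h_i$ of these shapes, has a regular zero at which the $w_ih_i$ span $V_{\delta+1}$.
\end{lemma}
\begin{proof}
Put $e=\delta-2m\geq m$. Divide $G$ into sets $J_1,\dots,J_{e+2}$ and $J'_1,\dots,J'_{2m+1}$ of size $r$. For $i\in J_l'$ take $h_i=(1+lu)^{2m}(1+0u)^{e+1}$. These $w_ih_i$ span $V_{2m}$ and do not affect the equations. For $i\in J_l$ and $\mu_i\in F^\times$ take
\[
h_i=\Bigl(1+\frac{u}{\varepsilon\mu_i}\Bigr)^m\Bigl(1+\frac{\mu_iu}{\varepsilon}\Bigr)^{m+1}(1+lu)^e.
\]
At $\varepsilon=0$ the polynomial $\varepsilon^{2m+1}h_i$ becomes $\mu_iu^{2m+1}(1+lu)^e$. The equations thus become the linear system
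\[
\sum_{l=1}^{e+2}\Bigl(\sum_{i\in J_l}\mu_iw_i\Bigr)(1+lu)^e=0.
\]
Any $e+1$ of the $(1+lu)^e$ form a basis of the polynomials of degree at most $e$. Hence the system has full rank, and there is a relation $\sum\gamma_l(1+lu)^e=0$ with all $\gamma_l\neq0$. Choose $w\in F^r$ with no zero coordinate in any of the bases $(w_i)_{i\in J_l}$. Solving $\sum_{i\in J_l}\mu_iw_i=\gamma_lw$ gives a regular zero with all $\mu_i\neq0$. It persists for small $\varepsilon\neq0$. The corresponding $w_ih_i$ span $V_{\delta+1}/V_{2m}$, because their rescaled limits do.
\end{proof}

\section{Local solubility}\label{sec:local}
In this section $K$ is a number field of degree $\nu$, and we construct a signed $k$-block of size polynomial in $k$. Without the signs, diagonal equations of different degrees can require exponentially many variables over $\Q_p$ \cite{LM}, although polynomial bounds are known for large $p$ \cite{KNA}. The first step below is a variant of the normalisation of Davenport and Lewis \cite{DL}.

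\begin{lemma}\label{lem:moments}
Let $k\geq2$ and $\sigma=5r^4\nu k^6$. Let $F$ be $\CC$ or a non-archimedean completion of $K$, and let $w_1,\dots,w_\sigma\in F^r$ be in general position. For suitable signs $\epsilon_i$, the system
\begin{equation}\label{eq:moments}
\sum_{i=1}^\sigma\epsilon_iw_ia_i^j=0\qquad(1\leq j\leq k)
\end{equation}
has a regular zero. If $F=\CC$, then all signs may be taken to be $1$.
\end{lemma}
\begin{proof}
Let $F=\CC$. Take $rk$ disjoint sets of $rk+1$ variables, and set the other variables to zero. Each set supports a non-zero solution of the $rk$ homogeneous equations. Rescale these solutions separately so that each of the values $1,\dots,k$ is taken by at least $r$ variables. The Jacobian then has full rank by Vandermonde's determinant.

Now let $F$ be non-archimedean, with ring of integers $\calO$, uniformiser $\pi$ and residue field $\F_q$ of characteristic $p$. Put $M=4r^2\nu k^3+1$ and $H=rkM$, so that $\sigma>rHk(k+1)/2$.

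\emph{Step 1: normalisation.}
Start with integers $n_i=0$ and lattices $\Lambda_1,\dots,\Lambda_k\subset F^r$ containing all the $w_i$. We maintain the condition $\pi^{jn_i}w_i\in\Lambda_j$. Suppose that some $\Lambda_j$ has a sublattice of colength one which omits fewer than $H$ of the vectors $\pi^{jn_i}w_i$. Increase $n_i$ by one for the omitted vectors, and replace $\Lambda_j$ by the sublattice.

After $R$ such steps we have $\sum n_i\leq HR$, so the $r$ smallest $n_i$ have sum at most $rHR/\sigma$. The corresponding $w_i$ are independent. Hence $\Lambda_j$ has colength at most $jrHR/\sigma+O(1)$ in its initial value, with an error independent of $R$. Summing over $j$ gives
\[
R\leq\frac{rHk(k+1)}{2\sigma}R+O(1),
\]
so the process stops. Identify each final $\Lambda_j$ with $\calO^r$, write $c_{ij}\in\calO^r$ for $\pi^{jn_i}w_i$, and replace $a_i$ by $\pi^{n_i}a_i$. The system becomes $\sum_i\epsilon_ic_{ij}a_i^j=0$, and
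\begin{equation}\label{eq:spread}
\text{for each $j$, every hyperplane of $\F_q^r$ omits at least $H$ of the $c_{ij}\bmod\pi$.}
\end{equation}

\emph{Step 2: Jacobian minors.}
Call a set of $rk$ indices a \emph{frame} if it is a disjoint union $J_1\sqcup\dots\sqcup J_k$ with each $(c_{ij})_{i\in J_j}$ a basis of $\calO^r$. By \eqref{eq:spread} we can choose $M$ disjoint frames, one index at a time.

For a frame, let $\Delta$ be the Jacobian determinant of $(\sum_ic_{ij}a_i^j)_j$ with respect to its variables. It has degree at most $k-1$ in each variable. The coefficient of $\prod_j\prod_{i\in J_j}a_i^{j-1}$ is $(k!)^r$ times a unit. Lagrange interpolation at $1,\dots,k$ has denominators dividing $(k-1)!$. Applying it in each variable, we find values $a_i\in\{1,\dots,k\}$ for which
\begin{equation}\label{eq:minor}
|\Delta|\geq|k!|^{r(k+1)}.
\end{equation}
Choose such values for each frame.

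\emph{Step 3: $p>k^4$.}
Take all signs equal to $1$, and keep the chosen values on one frame only. Its minor is a unit. By Hensel's lemma it is enough to solve the system modulo $\pi$ in the other $\sigma-rk$ variables. We count these solutions with additive characters. For non-zero $(\alpha_1,\dots,\alpha_k)\in(\F_q^r)^k$, condition \eqref{eq:spread} shows that $\sum_j(\alpha_j\cdot c_{ij})a^j$ is non-constant modulo $\pi$ for at least $H-rk\geq4rk$ of the free indices $i$. Its degree is at most $k<p$, so by Weil's bound \cite[Thm.~5.38]{LN} its character sum has modulus at most $(k-1)q^{1/2}\leq q^{3/4}$. The number of solutions is therefore at least
\[
q^{\sigma-2rk}\bigl(1-(q^{rk}-1)q^{-rk}\bigr)>0.
\]

\emph{Step 4: $p\leq k^4$.}
Let $\mathfrak a=p\,(k!)^{2r(k+1)}\calO$. The $p$-part of $k!$ is at most $2^k$, so
\[
|\calO/\mathfrak a|\leq\bigl(k^4\,2^{2rk(k+1)}\bigr)^\nu\leq2^{4r\nu k^2}.
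\]
With its chosen values, each frame contributes a vector $(\sum_ic_{ij}a_i^j)_j$ to $(\calO/\mathfrak a)^{rk}$. This group has fewer than $2^M$ elements, so two different sets of frames have the same total. Subtracting, we obtain a non-empty set of frames, with a sign for each, whose signed total is zero modulo $\mathfrak a$. Set all other variables to zero. By \eqref{eq:minor}, the values of the equations are smaller than $|\Delta|^2$ for any frame in use. Hensel's lemma in the variables of that frame gives a regular zero.
\end{proof}

\begin{proposition}\label{prop:seed}
For $2\leq k\leq m$ there is a signed $k$-block of size $5r^4\nu k^6$ and degree $2m$.
\end{proposition}
\begin{proof}
Let every shape consist of the single pair $(m,2)$. If $F\neq\R$, take $g_0=1$ and $g_i=(1+a_iu)^m$. The coefficient of $u^j$ is then $\binom mj$ times the left side of \eqref{eq:moments}, and Lemma~\ref{lem:moments} applies.

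Let $F=\R$. Put $z=u/(1+\sqrt{-1}\,u)$ and $\bar z=u/(1-\sqrt{-1}\,u)$. For $a_i\in\CC$ and real $\varepsilon$ take
\[
g_0=(1+u^2)^m,\qquad g_i=g_0\,(1+\varepsilon a_iz)^m(1+\varepsilon\bar a_i\bar z)^m.
\]
These are $m$th powers of real polynomials of degree at most two. The series $z,\dots,z^k,\bar z,\dots,\bar z^k$ form a basis of $u\CC[[u]]$ modulo $u^{2k+1}$, since their non-trivial combinations have the form $P/(1+u^2)^k$ with $P\neq0$ and $\deg P\leq2k$. The coordinates along $z,\dots,z^k$ identify the real series modulo $u^{2k+1}$ with $\CC^k$.

By partial fractions, $z^a\bar z^b$ is a combination of $z,\dots,z^a,\bar z,\dots,\bar z^b$ when $a+b\geq1$. Thus, for $j\leq k$, it has a non-zero coordinate along $z^j$ only if $(a,b)=(j,0)$ or $a+b>j$. The coordinate of $g_0^{-1}\sum w_i(g_i-g_0)$ along $z^j$ is therefore
\[
\varepsilon^j\Bigl(\binom mj\sum_iw_ia_i^j+O(\varepsilon)\Bigr).
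\]
Divide by $\varepsilon^j$, and apply the complex case of Lemma~\ref{lem:moments} and the real implicit function theorem. For small $\varepsilon\neq0$ we get a regular zero of $[\sum w_i(g_i-g_0)]_1^{2k}$, hence of its first $k$ entries.
\end{proof}

\section{Hyperplane arrangements}\label{sec:proof}
\subsection{From blocks to curves}
\begin{proposition}\label{prop:main}
Suppose that there is a $(2m-1)$-block of size $\sigma$ and degree $\delta\geq3m$. If $n\geq\sigma+r^2(\delta+3)$, then every model of $(X,D)$ satisfies CWA.
\end{proposition}

We use the following terminology in the proof. A polynomial with constant term $1$ and assigned degree $d$ factors over an algebraic closure as $\prod_{j=1}^d(1+y_ju)$. We call the $y_j$, some of which may be zero, its \emph{nodes}. For a polynomial of a given shape, the assigned degree is that of the shape. The invertible linear operator
\[
f(u)\longmapsto(1+yu)^df\bigl(u/(1+yu)\bigr)
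\]
adds $y$ to all nodes and preserves shapes. We call it \emph{translation}.

\begin{proof}
Partition $\{1,\dots,s\}$ into $r+2$ parts $B,E,G_1,\dots,G_r$ with
\[
|B|=\sigma,\qquad|G_l|=r(\delta+3),\qquad|E|\geq r+1.
\]
Fix $\xi$ as in Section~\ref{sec:curves}. Let $T$ and $U_v$ be as in Lemma~\ref{lem:models}, with the non-zero $\xi_i$ units outside $T$. Choose $c\in X(K)$ in all the $U_v$, and put $w_i=c_ib_i$, so that $\sum w_i=0$. For each part $A$ write $w_A=\sum_{i\in A}w_i$. We may assume that all $c_i$ are non-zero and that the $w_A$ are in general position. These are non-empty Zariski open conditions: each part has at least $r$ elements, so the $w_A$ can be any vectors with sum zero.

\emph{Step 1: local curves.}
For $0\leq l\leq r$ we construct a family of degree $d_l=1+l\delta$ of the form
\[
f_i=\begin{cases}(1+y_Au)\varphi_i&\text{if }i\in A\in\{B,E,G_{l+1},\dots,G_r\},\\
\varphi_i&\text{if }i\in G_1\cup\dots\cup G_l.\end{cases}
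\]
Each $\varphi_i$ has a fixed shape. The indices in $E\cup G_{l+1}\cup\dots\cup G_r$ share one polynomial $\varphi$. Apart from this, all parameters, including the $y_A$, are independent. We require that over every completion $F$ the map $[\sum w_if_i]_1^{d_l}$ have a regular zero at which
\begin{enumerate}[label=(\alph*)]
\item the $w_if_i$ span $V_{d_l}$;
\item the $y_A$ are distinct, and none is a node of any $\varphi_i$.
\end{enumerate}
At such a zero, $\sum w_if_i=0$ identically in $u$.

For $l=0$ take all $\varphi_i=1$. The equation is $\sum_Ay_Aw_A=0$, which has rank $r$ and so has a non-constant solution. Its entries are distinct: if two were equal, subtracting their common value would give a non-trivial relation among $r$ of the $w_A$. This proves (b), and (a) follows by considering $B$ and $E$.

Suppose that the family is constructed for some $l<r$, and put $G=G_{l+1}$. Translation preserves regular zeros, (a) and (b), so we may assume that $y_G=0$. The zero stays regular when we fix $y_G=0$, because its translates are zeros and are transverse to this hyperplane. We are now in the setting of Lemma~\ref{lem:glue} with $d=d_l$. All $\lambda_i$ are non-zero by (b), and the coefficient of $u^{d_l}$ gives $\sum_{i\notin G}\lambda_iw_i=0$.

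Take $k=2m-1$ and $L=\delta$. Use the polynomials $g_i$ of the block for $i\in B$, and $g_0$ for all other $i\notin G$. The second hypothesis of Lemma~\ref{lem:glue} is then the defining property of the block for $(\lambda_iw_i)_{i\in B}$. The third follows from Lemma~\ref{lem:top} for $(\lambda_iw_i)_{i\in G}$. We obtain a regular zero for polynomials $\tilde f_i$ which form a subfamily of a family of the required form for $l+1$. Its shapes do not depend on $F$.

As $\varepsilon\to0$, the new nodes tend to $0$, while the remaining $y_A$ tend to their old non-zero values. Hence (b) persists. By Lemma~\ref{lem:top}, the $w_i\tilde f_i$ with $i\in G$ span $\varphi V_{\delta+1}$ for small $\varepsilon$. As $\varphi$ has degree exactly $d_l-1$, we have
\[
V_{d_{l+1}}/\varphi V_{\delta+1}\cong(F[u]/\varphi)^r.
\]
For $i\notin G$, the $w_i\tilde f_i$ tend to the old $w_if_i$. These span modulo the old $\varphi$ by (a), since $f_i=\varphi$ on $G$. Remainders modulo $\varphi$ vary continuously, so (a) also persists.

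\emph{Step 2: a global curve.}
Take the family with $l=r$, and let $\theta_v$ be the zero found over $K_v$ for each $v\in T$. These points lie in one affine space, so we can choose a $K$-rational parameter $\theta$ close to all of them. Condition (b) is open and so holds at $\theta$. We may also assume that two of the $\varphi_i$ with $i\in G_1$ have no common node, since their parameters are independent.

At $\theta_v$, the linear map $c'\mapsto\sum c'_ib_if_i$ from $K_v^s$ to $V_{d_r}$ is surjective by (a), and its kernel contains $c$. The kernel of a surjection varies continuously. So the kernel at $\theta$ contains a $K_v$-point as close to $c$ as we wish, for each $v\in T$. This kernel is defined over $K$. By weak approximation it contains a vector $c'\in(K^\times)^s$ whose class lies in every $U_v$.

Homogenise the polynomials $c'_if_i$, and use as coordinates the forms $t_0,t_1$ corresponding to $1+y_Bu$ and $1+y_Eu$. The point $u=0$ becomes $(1,1)$, and (b) gives $\Phi_i(1,0)\neq0$. Proposition~\ref{prop:curve}, with $G=G_1\cup\dots\cup G_r$, yields a point in every $U_v$ which is full outside $T$. We conclude by Lemma~\ref{lem:models}.
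\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}
After enlarging $C_r$ we may assume that $m\geq11$. Put $\beta=\lceil(2m)^{1/7}\rceil$ and $k=7(\beta-1)$, so that $2\leq k\leq7(2m)^{1/7}\leq m$. Apply Proposition~\ref{prop:amplify} with $N=7$ and $L=2m-2$ to the signed block of Proposition~\ref{prop:seed}. We obtain a $(2m-1)$-block with
\[
\sigma\leq2rm+5r^4[K:\Q]k^6,\qquad\delta=(r+14)m-2.
\]
Then $\sigma+r^2(\delta+3)\leq(r^3+14r^2+2r)m+O_r([K:\Q]m^{6/7})$, and Proposition~\ref{prop:main} applies.\qed

\subsection{Proof of Theorem~\ref{thm:fields}(ii)}
Over any $K$ there is a $2$-block of size $r$ and degree $2m$. Indeed, let every shape be $(m,2)$. The point where all $g_i=1$ is a regular zero, since $w_1,\dots,w_r$ form a basis.

Given a $k$-block with $k<2m-1$, apply Proposition~\ref{prop:amplify} with
\[
N=2,\qquad\beta=\lfloor(k+3)/2\rfloor,\qquad L=\min\{k+\beta^2,\,2m-2\}.
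\]
Until the last step, the orders are $2,7,33,\dots$, each exceeding a quarter of the square of the one before. We therefore reach order $2m-1$ after $J=O(\log\log 8m)$ steps. The final size is at most $2rm$, and the final degree lies between $3m$ and $3m+J((r+6)m+1)$. Proposition~\ref{prop:main} applies again.\qed

\section{Multiplicity three}\label{sec:three}
Let $r=1$, $m=3$ and $s=n+2\geq4$. After rescaling the coordinates, $X$ is given by $\sum x_i=0$. For $c\in X$, the cubic hypersurface $\sum c_iy_i^3=0$ contains $P=(1,\dots,1)$ and maps to $X$ by $y\mapsto(c_iy_i^3)_i$. We follow the strategy used by Wei \cite{WEI} for $m=2$. In place of weak approximation on the cover, we use the chord and tangent constructions which underlie the unirationality of cubics \cite{KOL2}.

\subsection{Chords and tangents}
Let $e_1,\dots,e_s$ be the standard basis vectors.

\begin{lemma}\label{lem:cubic}
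There are forms $\kappa,\kappa'\in\Z[c]$ and a vector $y(c,\omega)\in\Z[c,\omega_1,\dots,\omega_s]^s$, homogeneous in $c$, such that the following hold when $\sum c_i=0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sum c_iy_i^3=0$ and $y(c,0)=\kappa(c)P$.
\item If $c_j=0$, then $y(c,te_j)=\kappa(c)P+t\kappa'(c)e_j$.
\item The product $\kappa\kappa'$ does not vanish identically on any $D_j$.
\end{enumerate}
The identities in (i) and (ii) hold over every commutative ring.
\end{lemma}
\begin{proof}
Write $\langle y,y',y''\rangle=\sum c_iy_iy_i'y_i''$. If $Q$ and $R$ are zeros of the cubic form, then expanding shows that so are
\[
Q\circ R=\langle Q,R,R\rangle Q-\langle Q,Q,R\rangle R
\]
and
\[
\tau(Q;a,a')=\langle z,z,z\rangle Q-3\langle Q,z,z\rangle z,\quad\text{where }z=\langle Q,Q,a'\rangle a-\langle Q,Q,a\rangle a'.
\]
They are the residual points of a chord and of a tangent line. For vectors $a_0,a_0',a,a'\in\Z^s$ to be chosen, put
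\[
Q=\tau(P;a_0,a_0'),\qquad R=\tau(Q;a,a'),\qquad y(c,\omega)=\tau(Q;a+\omega,a')\circ(R\circ P).
\]
Let $\alpha=\langle R,R,P\rangle$ and $\beta=\langle R,P,P\rangle$. Then $R'=R\circ P=\beta R-\alpha P$ satisfies $\langle R,R,R'\rangle=-\alpha^2$ and $\langle R,R',R'\rangle=-\alpha^2\beta$. Hence $R\circ R'=-\alpha^3P$, which gives (i) with $\kappa=-\alpha^3$.

Let $z$ be the vector used to define $R$. If $c_j=0$, then the trilinear form does not involve $j$th coordinates, so
\[
\tau(Q;a+te_j,a')=R-3t\langle Q,z,z\rangle\langle Q,Q,a'\rangle e_j.
\]
This gives (ii) with $\kappa'=3\alpha^2\beta\langle Q,z,z\rangle\langle Q,Q,a'\rangle$.

For each $j$, condition (iii) is Zariski open in $(a_0,a_0',a,a')$, so it is enough to satisfy it over $\CC$ for one $j$ at a time. Choose three indices other than $j$. Let $c$ be supported on them, with entries the cubes of the coordinates of a non-torsion point of the Fermat cubic curve, a flex being the origin. Project to these three coordinates. Then $P$ is a non-torsion point of a smooth plane cubic, and for general $a_0,a_0',a,a'$ the vectors $Q$ and $R$ represent $-2P$ and $4P$. The line through $P$ and $R$ meets the curve in the distinct points $P$, $4P$ and $-5P$, so $\alpha\beta\neq0$. Also $\langle Q,Q,a'\rangle\neq0$. Finally $Q$ and $z$ span the tangent line at $Q$, which is not a flex, so $\langle Q,z,z\rangle\neq0$.
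\end{proof}

\subsection{Proof of Theorem~\ref{thm:fields}(i)}
Let $Z\subset X$ be the union of the sets $D_i\cap D_j$ for $i\neq j$ and the sets $D_j\cap\{\kappa\kappa'=0\}$. It has codimension at least two by Lemma~\ref{lem:cubic}(iii). We use the same equations to define its reductions. Let $T$ and $U_v$ be as in Lemma~\ref{lem:models}, with $T$ so large that $X\setminus Z$ has a point over the residue field at each $v\notin T$. Shrink the $U_v$ so that $\kappa\prod c_i$ does not vanish on them.

There is a point $c\in X(K)$ which lies in every $U_v$ and reduces outside $Z$ at every $v\notin T$. This is standard (see \cite[\S2]{WEI}), and we recall a proof. Choose $c'\in X(K)$ in every $U_v$. It reduces into $Z$ at only finitely many places outside $T$. Choose $c''\in X(K)$ which reduces outside $Z$ at those places, and such that the line through $c'$ and $c''$ misses $Z$. The reduction of this line meets that of $Z$ at finitely many places outside $T$. At each of them, one of $c'$ and $c''$ reduces outside $Z$. Weak approximation on the line gives $c$.

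Let $\Sigma$ be the finite set of $v\notin T$ at which $c$ reduces into some $D_j$. For $v\in\Sigma$, scale $c$ to be primitive at $v$. Then $j$ is unique, and $\kappa(c)$ and $\kappa'(c)$ are units. For $\omega_v=-\kappa(c)\kappa'(c)^{-1}e_j$, Lemma~\ref{lem:cubic}(ii) gives
\[
y(c,\omega_v)\equiv\kappa(c)(P-e_j)\pmod v.
\]
Thus $c_iy_i^3$ is a unit for $i\neq j$ and has valuation at least $4$ for $i=j$, so this point is full. By homogeneity, it does not depend on the scaling of $c$.

Choose $\omega\in K^s$ close to $0$ at $T$ and close to $\omega_v$ at each $v\in\Sigma$, and put $x_i=c_iy_i(c,\omega)^3$. By Lemma~\ref{lem:cubic}(i), $x$ is a point of $X(K)$ in every $U_v$. It is full at $\Sigma$ by openness. At any other place outside $T$ the $c_i$ have equal valuations, so each $v(x_i)-\min_jv(x_j)$ is infinite or a multiple of $3$. Hence $x$ is full outside $T$, and Lemma~\ref{lem:models} completes the proof.\qed

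\begin{thebibliography}{99}
\bibitem{BY} T.~Browning and S.~Yamagishi, \emph{Arithmetic of higher-dimensional orbifolds and a mixed Waring problem}, Math. Z. \textbf{299} (2021), 1071--1101.
\bibitem{BW} J.~Br\"udern and T.~D.~Wooley, \emph{On Waring's problem for larger powers}, J. Reine Angew. Math. \textbf{805} (2023), 115--142.
\bibitem{CLT} Q.~Chen, B.~Lehmann and S.~Tanimoto, \emph{Campana rational connectedness and weak approximation}, arXiv:2406.04991.
\bibitem{CD} S.~Chow and R.~Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.
\bibitem{DL} H.~Davenport and D.~J.~Lewis, \emph{Simultaneous equations of additive type}, Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 557--595.
\bibitem{D1} M.~Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.
\bibitem{D2} M.~Davidson, \emph{Efficient differencing and linear bounds in the Waring--Siegel problem}, arXiv:2611.38310.
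\bibitem{KNA} M.~P.~Knapp, \emph{On systems of diagonal forms}, J. Aust. Math. Soc. \textbf{82} (2007), 221--236.
\bibitem{KOL} J.~Koll\'ar, \emph{Rationally connected varieties over local fields}, Ann. of Math. \textbf{150} (1999), 357--367.
\bibitem{KOL2} J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.
\bibitem{LM} D.~J.~Lewis and H.~L.~Montgomery, \emph{On zeros of $p$-adic forms}, Michigan Math. J. \textbf{30} (1983), 83--87.
\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite fields}, second edition, Cambridge University Press, 1997.
\bibitem{MOE} B.~Moerman, \emph{Generalized Campana points and adelic approximation on toric varieties}, arXiv:2407.03048.
\bibitem{NS} M.~Nakahara and S.~Streeter, \emph{Weak approximation and the Hilbert property for Campana points}, arXiv:2010.12555.
\bibitem{WEI} D.~Wei, \emph{Weak approximation for Campana points on projective spaces}, arXiv:2610.05032.
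\end{thebibliography}
\end{document}
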